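\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\Oi}{O_\infty}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Stationary Black Holes and Scalar Hair in Gravity from Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study stationary, asymptotically flat solutions of Gravity from Entropy (GfE) with mass $M>0$ and a pure-scalar bosonic field. The known no-hair theorem for this sector requires a static spherical configuration, positive auxiliary-field eigenvalues, and $m^2+\xi R\geq0$. We prove exclusion theorems that need none of these assumptions and hold at finite couplings. A scalar with nonzero frequency must vanish for every $m$ and $\xi$, so the sector contains neither synchronized hair nor boson stars. A nonzero time-independent massive scalar forces the mass quadrupole to be $-4/5$ times its Kerr value, and forces the angular momentum to vanish unless $mM=50/13$. A nonzero real massless scalar forces the angular momentum to vanish unless $\xi=-1$. The proofs combine the two-form component of the Dirac--K\"ahler equation with the Ricci tail that the metric equations generate near infinity.
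\end{abstract}

\maketitle

\section{Introduction}

Black holes test a gravitational theory through the fields they can hold in equilibrium. In general relativity, an integral identity excludes a Klein--Gordon field that shares the symmetries of a static or rotating black hole \cite{Bekenstein}, and time dependence does not help a real scalar \cite{GrahamJha}. Two ways around these results are well established. A complex scalar can oscillate in synchrony with a rotating horizon \cite{HerdeiroRadu,CSR}. A curvature coupling can also make the effective mass squared negative and scalarize both static and spinning black holes \cite{Scalarization}.

Gravity from Entropy (GfE) places matter and curvature in one operator on $\Lambda^0\oplus\Lambda^1\oplus\Lambda^2$ and takes its trace logarithm as the Lagrangian \cite{Bianconi}. Its spherical black holes and its perturbations are studied in Refs.~\cite{TZK,PereiraVacuum,PereiraWaves}. The work closest to ours is that of Pereira, Thattarampilly and Kakkat \cite{PTK}. They found that a pure scalar obeys a two-form condition, $dJ=0$, besides its wave equation. They then excluded static spherical hair when two auxiliary-field eigenvalues are positive and $m^2+\xi R\geq0$, and relaxed the last inequality for the linearized field on a perturbative background. Rotation and synchronized fields were left open.

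In this work we treat both cases without sign conditions. The condition $dJ=0$ is empty for a static radial field, but otherwise it overdetermines the scalar. It is most easily tested near infinity, where the cubic curvature term produces a Ricci tensor of order $\beta^2M^2/r^8$ whose form is independent of the interior. We obtain three results.
\begin{enumerate}
\item A pure scalar with frequency $\omega\neq0$ vanishes, for all $m$ and $\xi$ (Theorem~\ref{thm:omega}).
\item For $m>0$ and any $\xi$, a solution with angular momentum $\mathbf S\neq0$ has no pure-scalar hair, except possibly when $mM=50/13$ and its mass quadrupole is $-4/5$ times the Kerr value (Theorem~\ref{thm:massive}).
\item For $m=0$ and $\xi\neq-1$, a solution with $\mathbf S\neq0$ has no real pure-scalar hair (Theorem~\ref{thm:massless}).
\end{enumerate}
These statements concern exact solutions of the coupled equations. We expand in $1/r$, never in the couplings or the spin. Establishing a property at infinity and continuing it inward is a familiar strategy for time-periodic fields \cite{BST,ASS}. The obstruction found here is specific to GfE.

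Section~\ref{sec:framework} gives the equations and hypotheses, and Sec.~\ref{sec:far} determines the far field. Time dependence is treated in Sec.~\ref{sec:omega} and rotation in Sec.~\ref{sec:rotation}. Section~\ref{sec:discussion} discusses the scope of the results. The appendices contain the curvature calculations.

\section{GfE framework and pure-scalar equations}\label{sec:framework}

We use the action and conventions of Refs.~\cite{Bianconi,PTK},
\begin{equation}
 S_{\rm GfE}=-\ell_{\rm P}^{-4}\int\dd^4x\sqrt{-g}\,\operatorname{Tr}_F\ln\Theta,\qquad
 \Theta=1+\alpha\widetilde M\widetilde g^{-1}-\beta\widetilde{\mathcal R}\widetilde g^{-1},
\end{equation}
with $\alpha,\beta>0$. Here $\widetilde g$ is the form-space metric and $\widetilde{\mathcal R}=R\oplus R_{\mu\nu}\oplus R_{\mu\nu\rho\sigma}$. The matter operator is $\widetilde M=D|\Phi\rangle\langle\Phi|D^\dagger+U|\Phi\rangle\langle\Phi|$, taken degree by degree, with $D=d+\delta$, $U=m^2+\xi R$ and $m\geq0$. For $|\Phi\rangle=\phi\oplus0\oplus0$ the blocks of $\Theta$ are
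\begin{equation}
 \Theta_0=1-\beta R+\alpha U|\phi|^2,\qquad
 [\Theta_1]_\mu{}^\nu=A_\mu{}^\nu+\alpha\nabla_\mu\bar\phi\nabla^\nu\phi,\qquad
 \Theta_2=1-\beta\mathbb R_{(2)},
\end{equation}
where $A_\mu{}^\nu=\delta_\mu{}^\nu-\beta R_\mu{}^\nu$ and $\mathbb R_{(2)}$ is the Riemann operator on two-forms.

To first order in the two-form component $\zeta$, the action depends on it only through $\nabla_\mu\phi-\nabla^\rho\zeta_{\rho\mu}$. Varying $\bar\phi$ and $\bar\zeta$ gives the two equations identified in Ref.~\cite{PTK},
\begin{equation}\label{eq:matter}
 \nabla_\mu J^\mu=V\phi,\qquad dJ=0,
\end{equation}
with $J^\mu=\nabla^\nu\phi\,[\Theta_1^{-1}]_\nu{}^\mu$ and $V=U/\Theta_0$.\footnote{Reference~\cite{PTK} contracts $d\phi$ with the other index of $\Theta_1^{-1}$. We use the ordering given by the variation. The two agree for real fields and for radial fields, and the proof of Theorem~\ref{thm:omega} works for either.} Wherever $A$ is invertible,
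\begin{equation}\label{eq:E}
 J=d\phi+\sigma,\qquad \sigma=E\,d\phi,\qquad
 1+E=\frac{A^{-1}}{1+\alpha X},\qquad
 X=\nabla^\mu\phi\,[A^{-1}]_\mu{}^\nu\nabla_\nu\bar\phi .
\end{equation}
The tensor $E$ is real and symmetric, and the two-form condition is $d\sigma=0$.

\subsection{Stationary solutions and their boundary conditions}

We write $f=\Oi(r^{-p})$ if $\partial^jf=O(r^{-p-j})$ for all $j\geq0$, using Cartesian components. A field \emph{decays rapidly} if this holds for every $p$. Constants $C$ may depend on the solution, and $\epsilon>0$ is arbitrarily small. Both may change from line to line.

A \emph{stationary solution} will mean a smooth pure-scalar solution of the metric and matter equations on a connected exterior, with $\Theta$ invertible, that has the following two properties.
\begin{itemize}
\item[(H1)] There is an end $\mathbb R\times\{r>r_0\}$ on which $K=\partial_t$ is Killing, $\phi=e^{-\iu\omega t}\psi(\mathbf x)$ with $\omega$ real, and
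\begin{equation}
 g_{\mu\nu}-\eta_{\mu\nu}=\Oi(r^{-1}),\qquad \psi=\Oi(r^{-1}),\qquad
 g_{tt}=-1+\frac{2M}{r}+o(r^{-1}),\quad M>0 .
\end{equation}
\item[(H2)] Either the fields are analytic, or near each exterior point there is a timelike Killing field $K'$ with $\mathcal L_{K'}\phi=\iu\lambda\phi$ for some real constant $\lambda$.
\end{itemize}
Hypothesis (H2) covers static exteriors with no spatial symmetry. It also covers fields $\phi\propto e^{\iu(k\varphi-\omega t)}$ on axisymmetric exteriors in which $\partial_t$ and $\partial_\varphi$ span a timelike direction at every point. Ergoregions are therefore allowed.

\begin{lemma}[Continuation from infinity]\label{lem:uc}
If the scalar of a stationary solution vanishes for large $r$, it vanishes on the whole exterior.
\end{lemma}
\begin{proof}
The analytic case is immediate. Otherwise, Eq.~\eqref{eq:matter} gives
\[
 \Box\phi=\nabla_\nu\bigl(J^\mu[\Theta_1]_\mu{}^\nu\bigr),\qquad (d\delta+\delta d)J=-d(V\phi).
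\]
In coordinates with $K'=\partial_{t'}$ we have $(\phi,J_\mu)=e^{\iu\lambda t'}W(x^i)$, and so locally $|g^{ij}\partial_i\partial_jW|\leq C(|W|+|\partial W|)$. The matrix $g^{ij}$ is positive definite because $K'$ is timelike. By Aronszajn's theorem \cite{Aronszajn}, a solution of such an inequality on a connected domain vanishes identically if it vanishes on an open subset. The interior of the zero set of $\phi$ is therefore closed, and the exterior is connected.
\end{proof}

The principal part in this argument is that of the spacetime metric. This is why the eigenvalues of $\Theta$ need no sign.

\section{The far field of a stationary solution}\label{sec:far}

\subsection{The Ricci tail}

Suppose $(m,\omega)\neq(0,0)$. By (H1), both $E$ and $V-m^2$ are $\Oi(r^{-2})$. If $\psi=\Oi(r^{-p})$, the scalar equation gives
\begin{equation}
 (m^2+\omega^2g^{tt})\,\psi=\Oi(r^{-p-2}).
\end{equation}
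The prefactor is $m^2-\omega^2-2M\omega^2/r+o(r^{-1})$, so its inverse is $\Oi(r)$. Hence $\psi=\Oi(r^{-p-1})$. By induction, $\psi$ decays rapidly whenever $(m,\omega)\neq(0,0)$.

For the rest of this section let $\psi$ decay rapidly. The matter terms in the metric equation then do too. Up to the Euler density, the vacuum Lagrangian is \cite{PereiraVacuum,PTK}
\begin{equation}
 3\beta R+\tfrac52\beta^2R_{\mu\nu}R^{\mu\nu}
 +\tfrac13\beta^3\bigl(R^3+R_\mu{}^\nu R_\nu{}^\rho R_\rho{}^\mu+I\bigr)+O(\mathrm{Riem}^4),
 \qquad I=\operatorname{Tr}\mathbb R_{(2)}^3 .
\end{equation}
The Riemann tensor is $\Oi(r^{-3})$. The cubic terms thus contribute $\Oi(r^{-8})$ to the field equation, and the higher terms contribute $\Oi(r^{-11})$. If $R_{\mu\nu}=\Oi(r^{-p})$, the quadratic term contributes $\Oi(r^{-p-2})$. Iterating from $p=3$ gives $R_{\mu\nu}=\Oi(r^{-8})$.

Appendix~\ref{app:cubic} evaluates the variation of $I$. In terms of the Weyl tensor, the result is
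\begin{equation}\label{eq:ricci}
 R_{\mu\nu}=\frac{\beta^2}{3}N_{\mu\nu}-\frac{2\beta^2}{9}I\,g_{\mu\nu}+\mathcal P_{\mu\nu},\qquad
 N_{\mu\nu}=\nabla_\mu C_{abcd}\nabla_\nu C^{abcd}.
\end{equation}
The remainder is $\mathcal P=\Oi(r^{-10})$. Up to $\Oi(r^{-13})$, it consists of the variations of the Ricci-squared and quartic terms.

\subsection{Multipole expansion}

Write $g=-F(\dd t+w)^2+F^{-1}h$, and define $\Psi$ by $F+\iu\chi=(1+\Psi)/(1-\Psi)$, where $\chi$ is the twist potential. The vacuum Einstein equations hold up to $\Oi(r^{-8})$, which leaves the first orders of the Beig--Simon expansion \cite{BeigSimon} unchanged. As Appendix~\ref{app:multipole} shows, there are coordinates in which
\begin{align}
 h&=h_0+\Oi(r^{-4+\epsilon}),\qquad h_0=\dd r^2+(r^2-M^2)\dd\Omega^2,\label{eq:h}\\
 \Psi&=-\frac Mr-\frac{\iu\,\mathbf S\cdot\mathbf n}{r^2}-\frac{Q+\iu\widetilde Q}{r^3}-\frac{Y_3}{r^4}+\Oi(r^{-5+\epsilon}).\label{eq:Psi}
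\end{align}
Here $\mathbf n=\mathbf x/r$, and $\mathbf S$ is the angular momentum. The mass and current quadrupoles $Q$ and $\widetilde Q$ are real $\ell=2$ spherical harmonics, and $Y_3$ is a complex $\ell=3$ harmonic. Put $a=|\mathbf S|/M$ and $P_2=P_2(\cos\theta)$, with $\theta$ measured from $\mathbf S$. Kerr has $Q=-Ma^2P_2$.

The \emph{horizontal} part of a tensor is its restriction to $K^\perp$. Capital indices refer to coordinates on the unit sphere, and a prime denotes $\partial_r$.

\begin{proposition}[Far field of the dressing]\label{prop:tail}
If $\psi$ decays rapidly, the components of $E$ with a $t$ index are $\Oi(r^{-9})$, and
\begin{equation}\label{eq:tail}
 E_i{}^j=\gamma r^{-8}(\delta_{ij}+2n_in_j)+\Oi(r^{-9}),\qquad \gamma=48\beta^3M^2 .
\end{equation}
The horizontal part of $E$ is $\operatorname{diag}(e_r,e_\perp,e_\perp)+\delta E$, where $\delta E=\Oi(r^{-10})$ and
\begin{equation}\label{eq:eigen}
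 e_r-e_\perp=\frac{2\gamma}{r^8}\Bigl(1-\frac{10M}{r}\Bigr),\qquad
 e_\perp=\frac{\gamma}{r^8}\Bigl(1-\frac{94M}{9r}\Bigr).
\end{equation}
The leading coefficient of $\delta E$ is polynomial in $\mathbf n$. The $\ell=2$ part of $E_r{}^r$ and the $\ell=2$ gradient part of $E_A{}^r$ are, respectively,
\begin{equation}\label{eq:l2}
 \gamma\mathcal A\,r^{-10}+O(r^{-11}),\qquad
 \gamma\,\partial_A\bigl(\mathcal B\,r^{-9}+\mathcal C\,r^{-10}\bigr)+O(r^{-11+\epsilon}),
\end{equation}
with
\begin{equation}\label{eq:ABC}
 \mathcal A=\frac{60Q}{M}-\frac{64}{3}a^2P_2,\qquad
 \mathcal B=-\frac{10Q}{3M}+\frac83a^2P_2,\qquad
 \mathcal C=32Q-\frac{100}{3}Ma^2P_2 .
\end{equation}
\end{proposition}

\begin{proof}
We have $E_{\mu\nu}=\beta R_{\mu\nu}+\Oi(r^{-16})$. Express the Weyl tensor through $h$ and $\Psi$, eliminating the curvature of $h$ with Eq.~\eqref{eq:ernst}. Equations~\eqref{eq:h} and \eqref{eq:Psi} then determine $N$ up to $\Oi(r^{-12+\epsilon})$. Stationarity gives $\nabla_KC=\Oi(r^{-5})$, which accounts for the $t$ components.

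Horizontal components are even under time reversal, $\Psi\to\bar\Psi$. The nonspherical horizontal terms of $N$ therefore begin at order $r^{-10}$, where they are proportional to $MQ$ or $\mathbf S\mathbf S$. At order $r^{-11}$ they are proportional to $M^2Q$, $M\mathbf S\mathbf S$, $\mathbf S\widetilde Q$ or $M\re Y_3$. The last two are odd under $\mathbf x\to-\mathbf x$ and do not enter Eq.~\eqref{eq:l2}.

The term $Ig$ is diagonal, and its nonspherical part is $O(r^{-11})$. Through order $r^{-11}$, the remainder $\mathcal P$ depends only on $M$ and at most linearly on $\mathbf S$, so its horizontal part is spherical to that order.

By rotational covariance, $\mathcal A$, $\mathcal B$ and $\mathcal C/M$ are thus universal linear combinations of $Q/M$ and $a^2P_2$. Their coefficients can be read off from Kerr and from a static quadrupole. This is done in Appendix~\ref{app:coefficients}, whose Schwarzschild case gives Eqs.~\eqref{eq:tail} and \eqref{eq:eigen}.
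\end{proof}

\section{Time-dependent scalars: an exact no-hair theorem}\label{sec:omega}

Let $\psi$ decay rapidly, and suppress the factor $e^{-\iu\omega t}$. Proposition~\ref{prop:tail} gives
\begin{equation}\label{eq:sigma}
 \sigma_i=\gamma r^{-8}(\partial_i\psi+2n_i\psi')+\Oi(r^{-9})\cdot(\omega\psi,\partial\psi),\qquad
 \sigma_t=\Oi(r^{-9})\cdot(\omega\psi,\partial\psi).
\end{equation}
The error terms are linear combinations of $\omega\psi$ and $\partial_j\psi$ with coefficients of the stated order. We first show that $d\sigma=0$ limits how fast $\psi$ can decay. Let $\|\cdot\|_s$ be the flat $L^2$ norm on $\{r>s\}$, and let $\nabla_\perp$ and $\Delta_\perp$ be the tangential parts of the flat gradient and Laplacian.

\begin{lemma}[Derivative bound]\label{lem:bound}
Let $\psi$ decay rapidly and put $\kappa=m+|\omega|+1/s$. For all large $s$,
\begin{equation}\label{eq:bound}
 \|\partial\psi\|_s\leq C\kappa\|\psi\|_s,\qquad \|\partial^2\psi\|_s\leq C\kappa^2\|\psi\|_s,
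\end{equation}
with $C$ independent of $s$.
\end{lemma}

\begin{proof}
The scalar equation controls $\Delta\psi$. The spatial part of $d\sigma=0$ has principal term $2\gamma r^{-8}d\psi'\wedge\dd r$, and so controls $\nabla_\perp\psi'$. For $r>s$ they give
\begin{equation}\label{eq:pointwise}
 |\Delta\psi|+|\nabla_\perp\psi'|\leq C\bigl(\kappa^2|\psi|+\kappa|\partial\psi|+s^{-1}|\partial^2\psi|\bigr).
\end{equation}

Let $f$ be a spherical-harmonic component of $\psi$ with $\ell\geq1$, and set $b=f'+(\ell+1)f/r$. Then $\Delta f=b'-(\ell-1)b/r$. Multiply by $-r\bar b$, integrate over $(s,\infty)$, and take the real part. The boundary term $s|b(s)|^2/2$ is nonnegative, so $(\ell-\tfrac12)\|b/r\|_s\leq\|\Delta f\|_s$. Hence
\[
 \|\Delta_\perp f\|_s=\ell\,\|(b-f')/r\|_s\leq2\|\Delta f\|_s+\|\nabla_\perp f'\|_s .
\]
By orthogonality the same bound holds for $\psi$. Bochner's identity on each sphere bounds the tangential Hessian by $\Delta_\perp\psi$ in $L^2$. Also $\psi''=\Delta\psi-\Delta_\perp\psi-2\psi'/r$. Therefore
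\[
 \|\partial^2\psi\|_s\leq C\bigl(\|\Delta\psi\|_s+\|\nabla_\perp\psi'\|_s+s^{-1}\|\partial\psi\|_s\bigr).
\]
Insert Eq.~\eqref{eq:pointwise} and absorb its last term for large $s$. This gives $\|\partial^2\psi\|_s\leq C(\kappa^2\|\psi\|_s+\kappa\|\partial\psi\|_s)$.

The $L^2$ inequality $\|f'\|^2\leq2\|f\|\|f''\|$ holds on lines and half-lines \cite{HLP}. Applied along the Cartesian directions, it gives $\|\partial\psi\|_s^2\leq C\|\psi\|_s\|\partial^2\psi\|_s$. The last two estimates imply Eq.~\eqref{eq:bound}.
\end{proof}

The function $y(s)=\|\psi\|_s^2$ obeys
\begin{equation}\label{eq:y}
 -\frac{\dd y}{\dd s}=-s^2\int_s^\infty\!\dd r\oint\dd\Omega\,\partial_r|\psi|^2\leq2\|\psi\|_s\|\partial\psi\|_s .
\end{equation}
Lemma~\ref{lem:bound} thus gives $-\dd y/\dd s\leq C\kappa y$. Together with Lemma~\ref{lem:uc}, this has two consequences for a nonzero scalar: it cannot decay faster than every exponential, and if $m=\omega=0$ it cannot decay rapidly.

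\begin{theorem}[No time-dependent pure-scalar hair]\label{thm:omega}
For every $m\geq0$ and $\xi\in\mathbb R$, a stationary solution with $\omega\neq0$ has $\phi=0$.
\end{theorem}

\begin{proof}
The field decays rapidly by Sec.~\ref{sec:far}. The $ti$ component of $d\sigma=0$ is $-\iu\omega\sigma_i=\partial_i\sigma_t$. The matrix $\delta_{ij}+2n_in_j$ is invertible and $\gamma\omega\neq0$, so Eq.~\eqref{eq:sigma} yields
\[
 |\partial\psi|\leq Cr^{-1}\bigl(|\psi|+|\partial\psi|+|\partial^2\psi|\bigr).
\]
By Lemma~\ref{lem:bound}, $\|\partial\psi\|_s\leq Cs^{-1}\|\psi\|_s$. Equation~\eqref{eq:y} then shows that $s^{2C}y(s)$ is nondecreasing. It is nonnegative and tends to zero by rapid decay, so it vanishes for large $s$. Lemma~\ref{lem:uc} completes the proof.
\end{proof}

No horizon condition was used. The theorem therefore excludes boson stars as well as synchronized black-hole hair.

\section{Rotation and the absence of scalar hair}\label{sec:rotation}

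We may now take $\omega=0$. Then $d\sigma=0$ makes $\sigma_t$ constant, and hence zero. Only the horizontal part of $E$ enters, and the $rA$ component of $d\sigma=0$ reads
\begin{equation}\label{eq:closure}
 (e_r-e_\perp)\,\partial_A\psi'-e_\perp'\,\partial_A\psi
 =\partial_r\bigl(\delta E_A{}^j\partial_j\psi\bigr)-\partial_A\bigl(\delta E_r{}^j\partial_j\psi\bigr).
\end{equation}

\subsection{The massive case}

Since $\Box\phi=F\Delta_h\psi$, Eqs.~\eqref{eq:h} and \eqref{eq:Psi} put the scalar equation in the form
\begin{equation}\label{eq:KG}
 L_0\psi\equiv\Delta_{h_0}\psi-m^2\frac{r+M}{r-M}\psi
 =\frac{2m^2Q}{r^3}\psi+\Oi(r^{-4+\epsilon})\cdot(\psi,\partial\psi,\partial^2\psi).
\end{equation}
We regard Eqs.~\eqref{eq:closure} and \eqref{eq:KG} as linear equations whose real coefficients are fixed by the solution. The decaying radial solution of $L_0\psi_0=0$ is
\begin{equation}
 \psi_0=e^{-mr}r^{-1-mM}\bigl[1+O(r^{-1})\bigr],\qquad \psi_0'/\psi_0=-m+O(r^{-1}).
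\end{equation}

\begin{theorem}[Massive hair and rotation]\label{thm:massive}
Let $m>0$ and $\xi\in\mathbb R$. A stationary solution with a nonzero real or complex scalar has $\omega=0$ and $\psi=c\,\psi_0[1+O(r^{-1})]$ for a constant $c\neq0$. Moreover,
\begin{equation}\label{eq:main}
 Q=\tfrac45Ma^2P_2,\qquad (13mM-50)\,a^2=0 .
\end{equation}
In particular, $\mathbf S=0$ and $Q=0$ unless $mM=50/13$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:omega} gives $\omega=0$.

\emph{Leading behavior.} The operator in Eq.~\eqref{eq:KG}, with all terms moved to the left, maps $\psi_0(1-1/r)$ to $\psi_0[-2mr^{-2}+O(r^{-3})]$. This is negative for large $r$. The maximum principle, applied to the real and imaginary parts, gives $|\psi|\leq C\psi_0$.

Put $f=\psi/\psi_0$ and $f_*(s)=\sup_{r\geq s}|f|$. Interior Schauder estimates on unit balls \cite{GT} give
\[
 |\psi|+|\partial\psi|+|\partial^2\psi|\leq C\psi_0(r)f_*(r-1).
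\]
Divide Eq.~\eqref{eq:closure} by $e_r-e_\perp$. It becomes a first-order radial equation for $\partial_A\psi$, with coefficient $O(r^{-1})$ and source $O(r^{-1})\psi_0f_*(r-1)$. Its integrating factor grows at most like a power, so integration from infinity gives $|\partial_Af|\leq Cr^{-1}f_*(r-1)$.

Let $\langle\cdot\rangle$ denote the average over the unit sphere, and set $\Pi=(r^2-M^2)\psi_0^2$. Averaging Eq.~\eqref{eq:KG} gives $(\Pi\langle f\rangle')'=O(r^{-3})\,\Pi f_*(r-1)$. Integrating from infinity, we find $\langle f\rangle'=O(r^{-3})f_*(r-1)$. Thus $\langle f\rangle$ has a limit $c$, and
\[
 |f-c|\leq Cr^{-1}f_*(r-1).
\]
If $c=0$, then $f_*(s)\leq Cs^{-1}f_*(s-1)$, and $\psi$ decays faster than every exponential. Section~\ref{sec:omega} excludes this. Hence $c\neq0$. After dividing the linear equations by $c$, we have $\psi=\psi_0(1+v)$ with $v=O(r^{-1})$. Interior estimates also give $\partial v=O(r^{-1})$.

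\emph{First correction.} For a real spherical harmonic $Y$ of degree $\ell$, write $v_Y=\langle vY\rangle$, and likewise for other functions. Equation~\eqref{eq:KG} gives
\[
 \frac{(\Pi v_Y')'}{\Pi}=\frac{\ell(\ell+1)}{r^2-M^2}\,v_Y+\frac{2m^2Q_Y}{r^3}+O(r^{-4+\epsilon}).
\]
The right side is $O(r^{-3})$, so $v_Y'=O(r^{-3})$ and $v_Y=O(r^{-2})$. Substitute this back and use $\Pi'/\Pi=-2m+O(r^{-1})$. For each fixed $Y$,
\begin{equation}\label{eq:vY}
 v_Y=\frac{mQ_Y}{2r^2}+O(r^{-3+\epsilon}).
\end{equation}

\emph{Quadrupole projection.} Take $\ell=2$. Equations~\eqref{eq:l2} and \eqref{eq:vY} give
\begin{align}
 \langle Y\sigma_r\rangle&=\gamma r^{-10}\psi_0'\bigl(\tfrac32mQ_Y+\mathcal A_Y\bigr)+O(r^{-11+\epsilon})\psi_0,\label{eq:proj1}\\
 \tfrac16\langle\nabla^AY\,\sigma_A\rangle&=\tfrac12\gamma mQ_Y\,r^{-10}\psi_0
 +\gamma\psi_0'\bigl(\mathcal B_Yr^{-9}+\mathcal C_Yr^{-10}\bigr)+O(r^{-11+\epsilon})\psi_0 .\label{eq:proj2}
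\end{align}
Products of $\delta E$ with $v$ or $\partial v$ belong to the errors. Indeed, the leading coefficient of $\delta E$ is polynomial in $\mathbf n$, so it couples to finitely many harmonics of $v$, each of which is $O(r^{-2})$. For the rest of $\delta E$, the bound $O(r^{-1})$ on $v$ and $\partial v$ suffices.

Since $\partial_r\sigma_A=\partial_A\sigma_r$, expression \eqref{eq:proj2} is the antiderivative of \eqref{eq:proj1} that vanishes at infinity. It therefore equals $\gamma r^{-10}\psi_0(\tfrac32mQ_Y+\mathcal A_Y)$, up to the same error. Comparing the orders $r^{-9}$ and $r^{-10}$ for all $Y$ gives
\begin{equation}
 \mathcal B=0,\qquad \mathcal A+m(\mathcal C+Q)=0 .
\end{equation}
By Eq.~\eqref{eq:ABC}, the first relation is $Q=\frac45Ma^2P_2$. Then $\mathcal A=\frac{80}{3}a^2P_2$ and $\mathcal C+Q=-\frac{104}{15}Ma^2P_2$. The second relation becomes $\frac{8}{15}(50-13mM)a^2=0$.
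\end{proof}

Even at $mM=50/13$, a rotating solution with hair would have to be prolate. A rotating black hole whose quadrupole has the Kerr sign carries no massive pure-scalar hair at any mass or coupling.

\subsection{The massless case}

Let $m=\omega=0$ and let $\phi$ be real. The scalar can now contribute to the Ricci tail. The iteration of Sec.~\ref{sec:far} gives $R_{\mu\nu}=\Oi(r^{-4})$, and hence coordinates with $h_{ij}=\delta_{ij}+\Oi(r^{-2+\epsilon})$. With $\Omega^2=1-\alpha\xi\phi^2/(3\beta)$, the two-derivative parts of the field equations are
\begin{equation}\label{eq:two}
 \Omega^2R_{\mu\nu}=\frac{\alpha}{3\beta}\nabla_\mu\phi\nabla_\nu\phi
 +\Bigl(\nabla_\mu\nabla_\nu+\frac12g_{\mu\nu}\Box\Bigr)\Omega^2+\cdots,\qquad
 \Box\phi=\xi R\phi+\cdots .
\end{equation}
The dots contain the vacuum tail \eqref{eq:ricci}, and terms smaller than the displayed scalar terms by $r^{-2}$. Substitution in Eq.~\eqref{eq:E} gives $\sigma=c_1(\phi)X\,d\phi+c_2(\phi)\,dX+\cdots$, with
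\[
 c_1=-\alpha\bigl(\tfrac23+\xi\bigr)+O(\phi^2),\qquad c_2=-\tfrac13\alpha\xi\phi+O(\phi^3).
\]
Consequently,
\begin{equation}\label{eq:dX}
 d\sigma=\bigl[-\tfrac23\alpha(1+\xi)+O(\phi^2)\bigr]\,dX\wedge d\phi+\cdots .
\end{equation}

\begin{theorem}[Massless hair and rotation]\label{thm:massless}
Let $m=0$ and $\xi\neq-1$. A stationary solution with a nonzero real scalar has $\phi=q/r+o(r^{-1})$ with $q\neq0$, and $\mathbf S=0$.
\end{theorem}

\begin{proof}
\emph{The scalar charge is nonzero.} Rapid decay was excluded in Sec.~\ref{sec:omega}. The scalar equation and fact (a) of Appendix~\ref{app:multipole} then give
\begin{equation}\label{eq:lead}
 \phi=Yr^{-\ell-1}+\widetilde Yr^{-\ell-2}+\Oi(r^{-\ell-3+\epsilon}),
\end{equation}
with spherical harmonics $Y\neq0$ and $\widetilde Y$ of degrees $\ell$ and $\ell+1$. Suppose $\ell\geq1$, and put $\mathcal X=(\ell+1)^2Y^2+\nabla^AY\nabla_AY$. The leading contributions of Eqs.~\eqref{eq:dX} and \eqref{eq:tail} to the $rA$ component of $d\sigma$ are
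\[
 -\tfrac23\alpha(1+\xi)\,r^{-3\ell-6}\bigl[(\ell+1)Y\partial_A\mathcal X-(2\ell+4)\mathcal X\partial_AY\bigr]
 \quad\text{and}\quad
 2\gamma(\ell-3)\,r^{-\ell-10}\partial_AY .
\]
Each value of $\ell$ leads to a contradiction.
\begin{itemize}
\item For $\ell=1$ the first term dominates, and it is nonzero on the circle $Y=0$.
\item For $\ell=2$ the two terms have the same order. Their cancellation requires $3Yd\mathcal X=8(\mathcal X+c)\,dY$ for a constant $c$, so that $(\mathcal X+c)^3=c'Y^8$. Comparing orders of vanishing at a simple zero of $Y$ gives $c'=0$. Hence $\mathcal X$ is constant. Write $Y=Y_{ij}n^in^j$. At an eigenvector of $Y_{ij}$ with eigenvalue $\lambda_i$, we have $\mathcal X=9\lambda_i^2$. Three real numbers with equal modulus and zero sum all vanish, so $Y=0$.
\item For $\ell=3$ the scalar contributes only $\Oi(r^{-10})$ to $E$, so Eqs.~\eqref{eq:eigen} and \eqref{eq:closure} apply. They give the $\ell=3$ component of $\phi$ the logarithmic derivative $-4/r+7M/r^2+O(r^{-3})$. Equation~\eqref{eq:lead} gives $-4/r+O(r^{-3+\epsilon})$, whereas $M>0$.
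\item For $\ell\geq4$ the second term dominates, and it is nonzero.
\end{itemize}
Thus $\ell=0$, which means $q\neq0$.

\emph{Reduction to linear equations.} Pass to the Einstein-frame metric $\Omega^2g$ and the canonical scalar $\hat\phi=\text{const}\cdot\phi+O(\phi^3)$. This leaves $\mathbf S$ unchanged. Let $F=e^{2u}$, $h$ and the twist one-form $\tau$ now refer to that frame. Equations~\eqref{eq:two} become
\begin{gather*}
 \Delta_hu=-\tfrac12e^{-4u}|\tau|^2+\cdots,\qquad \Delta_h\hat\phi=0+\cdots,\\
 R_{ij}(h)=2\partial_iu\,\partial_ju+2\partial_i\hat\phi\,\partial_j\hat\phi+\tfrac12e^{-4u}\tau_i\tau_j+\cdots .
\end{gather*}
The form $e^{-4u}\tau$ is divergence free with zero flux, and $d\tau=\Oi(r^{-6})$. Hence $\tau=-2\,d(\mathbf S\cdot\mathbf n/r^2)+\Oi(r^{-4+\epsilon})$.

Let $\delta$ denote the deviation from the rotational average. Call the solution \emph{round to order $n$} if $\delta u$, $\delta h$ and $\delta\hat\phi/\hat\phi$ are $\Oi(r^{-n+\epsilon})$. Since $q\neq0$, a translation removes the dipole of $\hat\phi$ and makes the solution round to order 2.

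Suppose it is round to order $n\in\{2,3,4\}$. The twist enters scalars and horizontal tensors only quadratically. Iterating the metric equation shows that the nonspherical parts of the corresponding Ricci components are $\Oi(r^{-4-n+\epsilon})$. Those of the higher-derivative terms in that equation are then $\Oi(r^{-6-n+\epsilon})$. Up to errors that affect only order $n+1$, we are left with equations linearized about flat space,
\begin{equation}\label{eq:linear}
 \Delta\,\delta u=-\tfrac12\delta|\tau|^2,\qquad
 \delta R_{ij}(h)=\tfrac12\delta(\tau_i\tau_j),\qquad
 \delta(\Delta_h\hat\phi)=0 .
\end{equation}
Because $\xi\neq-1$, Eq.~\eqref{eq:dX} makes $e^{u}|d\hat\phi|_h$ constant on the level sets of $\hat\phi$ to the same accuracy. That is,
\begin{equation}\label{eq:level}
 \delta\bigl(u+\ln|d\hat\phi|_h-2\ln|\hat\phi|\bigr)=O(r^{-n-1+\epsilon}).
\end{equation}

\emph{The angular momentum vanishes.} For $n=2,3$ the twist terms are negligible, and $\delta h$ is pure gauge at order $r^{-n}$. After removing it, $\delta u=Y_{n-1}r^{-n}$ and $\delta\hat\phi/\hat\phi=Y_nr^{-n}$, with harmonics of the indicated degrees. Equation~\eqref{eq:level} gives $Y_{n-1}+(n-1)Y_n=0$, so both vanish. The solution is therefore round to order 4.

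At $n=4$ the homogeneous solutions have $\ell=3$ or $4$, so the $\ell=2$ parts are fixed by the twist. Put $\Sigma=|\mathbf S|^2(\cos^2\theta-\frac13)/r^4$. Up to gauge, the $\ell=2$ solution of Eq.~\eqref{eq:linear} is
\[
 \delta u=-\Sigma,\qquad
 \delta h=2\nu\,\dd r^2+2\mu r^2\dd\Omega^2\ \ \text{with}\ \ \nu=4\mu=-\Sigma,\qquad
 \delta\hat\phi/\hat\phi=-\tfrac17\Sigma .
\]
Here $\nu$ follows from the trace-free part of $R_{AB}$, which is that of $-\nabla_A\nabla_B\nu$. Next, $\mu$ follows from $R_{rA}=\partial_A(\nu/r-\mu')$, and the scalar from $\Delta\,\delta\hat\phi+(2\mu-\nu)'\hat\phi'=0$. The $\ell=2$ part of the left side of Eq.~\eqref{eq:level} is then
\[
 \delta u-\nu+3\,\delta\hat\phi/\hat\phi=-\tfrac37\Sigma .
\]
It must vanish, so $\mathbf S=0$.
\end{proof}

\subsection{The remaining cases under sign conditions}

Bekenstein's integral argument \cite{Bekenstein} extends the conditional theorem of Ref.~\cite{PTK} beyond spherical symmetry. Consider a black-hole exterior swept out by the $K$-translates of a slice that is compact apart from its end. Let the fields be smooth up to the future horizon, and let that horizon be generated by $K_H=K+\Omega_H\partial_\varphi$. Axisymmetry is needed only if $\Omega_H\neq0$.

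\begin{proposition}[Conditional exclusion]\label{prop:sign}
Let $\phi$ be invariant under a family of Killing fields containing $K$ and $K_H$. Suppose that $\Theta_1^{-1}$ is positive definite on the covectors annihilating this family, and that $U/\Theta_0\geq0$. Then $\phi=0$.
\end{proposition}
\begin{proof}
Since $dJ=0$ and $\mathcal L_{K_H}J=0$, the function $J(K_H)$ is constant. It is $O(r^{-1})$ at infinity, so it vanishes. Integrate $\nabla_\mu(\bar\phi J^\mu)=J^\mu\nabla_\mu\bar\phi+V|\phi|^2$ between the slice and one of its translates. The slice terms cancel, and the fluxes at the horizon and at infinity vanish. Both terms on the right are nonnegative, so $d\phi=0$. Decay then gives $\phi=0$.
\end{proof}

In spherical symmetry the positivity assumption is $\Theta_r>0$, as in Ref.~\cite{PTK}. For $m>0$ and $\phi\propto e^{\iu(k\varphi-\omega t)}$, invariance need not be assumed. Theorem~\ref{thm:omega} gives $\omega=0$, and the limit $\psi/\psi_0\to c\neq0$ gives $k=0$. Under these sign conditions all such hair is therefore excluded, including at $mM=50/13$.

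\section{Discussion and conclusions}\label{sec:discussion}

The two-form equation removes from the pure-scalar sector two standard kinds of black-hole hair. Synchronized hair is excluded for all parameters. Rotating scalarized solutions are excluded, apart from the cases listed below, however negative $m^2+\xi R$ becomes. This is consistent with the hairy black holes of Einstein--Klein--Gordon theory. There $J=d\phi$ is closed identically, whereas our proof of Theorem~\ref{thm:omega} divides by $\gamma=48\beta^3M^2$.

When the sign conditions of Proposition~\ref{prop:sign} fail, three time-independent rotating cases remain undecided: the prolate case with $mM=50/13$, the massless case with $\xi=-1$, and complex massless fields. The proposition also does not cover complex massless fields with nonzero winding. We have no evidence that solutions exist in these cases. Static spherical scalarization at large $|\xi|$ remains open too, because $dJ=0$ is then an identity. If such black holes exist, Theorems~\ref{thm:massive} and \ref{thm:massless} show that they cannot be spun up within the pure-scalar sector, outside the cases just listed.

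The results rest on the fall-off (H1), which omits oscillating $1/r$ tails. Such tails could come from a radiating scalar or from the tachyonic spin-2 mode found in Ref.~\cite{PereiraVacuum}. They also rest on the original Dirac--K\"ahler matter content, and do not address the modified matter sector of Ref.~\cite{BianconiEmergent}. Within the original theory, any synchronized hair with this fall-off must excite the one-form or two-form component. Whether such mixed solutions exist is the natural next question.

\appendix

\section{The cubic curvature source}\label{app:cubic}

Relative to the Einstein term, $I$ has coefficient $\beta^2/9$. Its contribution to $G_{\mu\nu}$ is the standard source of cubic gravity \cite{CanoRuiperez},
\begin{equation}
 -\tfrac23\beta^2\,\nabla^a\nabla^b\bigl(C_{\mu a}\cdot C_{\nu b}\bigr)+[C^3].
\end{equation}
The dot contracts the second index pair, and $[C^3]$ denotes terms cubic in the undifferentiated Weyl tensor. Replacing Riemann by Weyl and using the vacuum Bianchi identities costs $\Oi(r^{-13})$.

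Since the Weyl tensor is then divergence free, the double divergence is $\nabla^bC_{\mu a}\cdot\nabla^aC_{\nu b}+[C^3]$. Squaring $\nabla_\mu C_{ab}=\nabla_aC_{\mu b}-\nabla_bC_{\mu a}$ gives
\[
 \nabla^bC_{\mu a}\cdot\nabla^aC_{\nu b}=\nabla_aC_{\mu b}\cdot\nabla^aC_\nu{}^b-\tfrac12N_{\mu\nu}.
\]
Apply $\Box$ to the four-dimensional identity $C_{\mu b}\cdot C_\nu{}^b=\frac14g_{\mu\nu}C_{abcd}C^{abcd}$, and recall that $\Box C$ is quadratic in $C$. This shows that the first term on the right is $\frac14g_{\mu\nu}N^\rho{}_\rho+[C^3]$. The contribution to $R_{\mu\nu}$ is thus $\frac13\beta^2N_{\mu\nu}+[C^3]$.

A symmetric tensor built algebraically from the Weyl tensor is pure trace in four dimensions. Indeed, a trace-free part would require a vector built covariantly from the self-dual Weyl matrix. No such vector exists, since a generic symmetric matrix is invariant under half-turns about three axes. Hence $[C^3]=c_0\beta^2Ig_{\mu\nu}$ for a universal constant $c_0$.

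On Schwarzschild with areal radius $\rho$, Eq.~\eqref{eq:kerr} below gives
\[
 \tfrac13N_\mu{}^\nu=48M^2\rho^{-8}(1-2M/\rho)\operatorname{diag}(0,3,1,1),
\]
while $I=96M^3\rho^{-9}$. The contracted Bianchi identity requires $c_0\,\dd I/\dd\rho=192M^3\rho^{-10}$, so $c_0=-2/9$. As a check, Eq.~\eqref{eq:ricci} now gives $R=16\beta^2M^2(45\rho-106M)/(3\rho^9)$ and $R^\rho{}_\rho=16\beta^2M^2(27\rho-58M)/(3\rho^9)$ at order $\beta^2$. Both agree with Ref.~\cite{PTK}.

\section{Derivation of the multipole expansion}\label{app:multipole}

The exterior derivative of the twist form is proportional to a Ricci component. Radial integration from infinity therefore gives $\tau=d\chi+\Oi(r^{-7})$. The stationary vacuum equations \cite{Ernst} hold in the form
\begin{equation}\label{eq:ernst}
 \Delta_h\Psi=-\frac{2\bar\Psi\,h^{ij}\partial_i\Psi\partial_j\Psi}{1-|\Psi|^2}+\Oi(r^{-8}),\qquad
 R_{ij}(h)=\frac{2\re(\partial_i\Psi\,\partial_j\bar\Psi)}{(1-|\Psi|^2)^2}+\Oi(r^{-8}).
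\end{equation}
The iteration of Ref.~\cite{BeigSimon} uses two facts about decaying fields outside a ball, for noninteger $p>1$.
\begin{itemize}
\item[(a)] If $\Delta f=\Oi(r^{-p-2})$, then $f$ is a finite sum of decaying solid harmonics plus $\Oi(r^{-p})$.
\item[(b)] A three-metric perturbation with linearized Ricci tensor $\Oi(r^{-p-2})$ is pure gauge up to $\Oi(r^{-p})$.
\end{itemize}

Since $R_{ij}(h)=\Oi(r^{-4})$, fact (b) gives $h_{ij}=\delta_{ij}+\Oi(r^{-2+\epsilon})$. By (a), $\Psi$ is a monopole plus a dipole plus $\Oi(r^{-3+\epsilon})$. The monopole is real because $\oint dw=0$. A translation removes the real dipole because $M\neq0$.

The Ricci tensors of $h$ and $h_0$ now agree up to $\Oi(r^{-6+\epsilon})$, and (b) gives Eq.~\eqref{eq:h}. On $h_0$, the function $-M/r$ solves the first vacuum equation exactly. The imaginary dipole $\Psi_1$ adds $-6M^2r^{-4}\Psi_1$ to both sides, up to $\Oi(r^{-7})$. The rest of $\Psi$ therefore has flat Laplacian $\Oi(r^{-7+\epsilon})$, and (a) gives Eq.~\eqref{eq:Psi}.

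\section{Quadrupole coefficients}\label{app:coefficients}

Let $\mathcal W_{ab}$ be the complex $3\times3$ self-dual Weyl matrix. Then $N_{\mu\nu}=8\re(\nabla_\mu\mathcal W_{ab}\nabla_\nu\mathcal W_{ab})$. Put $\hat N=N/(144M^2)$. Its contribution to the horizontal part of $E_i{}^j$ is $\gamma F\hat N_{ik}h^{kj}$.

\emph{Kerr.} Use Cartesian coordinates whose oblate spheroidal radius is $r_{\rm BL}-M$. Then Eq.~\eqref{eq:h} holds and $\Psi=-M/z$, where $z^2=r^2-2\iu ar\cos\theta-a^2$.

Let $y_a$ be the Killing spinor \cite{WalkerPenrose}, viewed as a self-dual bivector and normalized by $y\cdot y=\rho^2$ with $\rho=z+M$. Then $\mathcal W_{ab}=-M\partial_a\partial_b\rho^{-1}$, with derivatives taken with respect to $y$. The Killing spinor equation makes $\nabla_vy$ a constant multiple of the self-dual part of $v\wedge K$. Fixing the constant at infinity gives $\nabla_\mu y\cdot\nabla_\nu y=Fg_{\mu\nu}+K_\mu K_\nu=h_{\mu\nu}$. Since
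\[
 (\partial_{cab}\rho^{-1})(\partial_{dab}\rho^{-1})=18\rho^{-8}\bigl(\delta_{cd}+2y_cy_d/\rho^2\bigr),
\]
the chain rule yields
\begin{equation}\label{eq:kerr}
 \hat N=\re\bigl[(z+M)^{-8}(h+2\,dz\otimes dz)\bigr].
\end{equation}
Now use $z\,\partial_rz=r-\iu a\cos\theta$ and $z\,\partial_\theta z=\iu ar\sin\theta$. The nonspherical terms needed are
\[
 \hat N_{rr}\simeq-122\,a^2\cos^2\theta\;r^{-10},\qquad
 \hat N_{r\theta}\simeq-a^2\sin\theta\cos\theta\;r^{-9}\Bigl(18-\frac{160M}{r}\Bigr).
\]
Multiplying by $F\simeq1-2M/r$, we find for $Q=-Ma^2P_2$
\begin{equation}\label{eq:ABCkerr}
 (\mathcal A,\mathcal B,\mathcal C)=\bigl(-\tfrac{244}{3},\ 6,\ -\tfrac{196}{3}M\bigr)\,a^2P_2 .
\end{equation}

\emph{Static quadrupole.} Put $F=e^{2u}$. To the required order, $h$ may be taken flat and $u$ harmonic, since the corrections have relative size $M^2/r^2$. Let subscripts on $u$ denote partial derivatives. In the orthonormal frame,
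\[
 \mathcal W_{ab}=e^{2u}(u_{ab}+3u_au_b-\delta_{ab}u_cu_c),\qquad
 \nabla_iv_a=\partial_iv_a-\delta_{ia}u_bv_b+u_av_i .
\]
Through cubic order in $u$, this gives
\begin{equation}\label{eq:static}
 \tfrac18N_{ij}=(1+4u)u_{iab}u_{jab}+2u_{(i}\partial_{j)}(u_{ab}u_{ab})
 +8u_a\partial_a(u_{ib}u_{jb})-2u_{ijb}\partial_b(u_au_a).
\end{equation}
Take $u=-M(1/r+H)$, with $H$ harmonic and homogeneous of degree $-p$, and linearize in $H$. In units of $M^2r^{-6}\partial_AH$, the $rA$ components of the four terms are
\[
 -3(p+1)(p+2)\Bigl(1-\frac{4M}{r}\Bigr),\quad
 6(p^2+p+6)\frac Mr,\quad
 8(p^2+6p+2)\frac Mr,\quad
 -4(2p^2+3p+4)\frac Mr .
\]
Their sum, and the leading $rr$ component, are
\[
 \delta\hat N_{rA}=\frac{p+1}{6}\Bigl[-(p+2)+(6p+20)\frac Mr\Bigr]r^{-6}\partial_AH,\qquad
 \delta\hat N_{rr}=p(p+1)(p+2)\,r^{-7}H .
\]
For $p=2$ these reproduce a translation of the Schwarzschild case of Eq.~\eqref{eq:kerr}, which checks the two calculations against each other. For $p=3$ and $H=Q/(Mr^3)$, multiplication by $F$ gives
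\begin{equation}\label{eq:ABCstatic}
 (\mathcal A,\mathcal B,\mathcal C)=\bigl(60,\ -\tfrac{10}{3},\ 32M\bigr)\,Q/M .
\end{equation}
Equations~\eqref{eq:ABCkerr} and \eqref{eq:ABCstatic} determine Eq.~\eqref{eq:ABC}.

\end{document}
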